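\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\paa}{\partial}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\Mil}{Mil}
\DeclareMathOperator{\Sp}{Sp}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
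\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{examples}[lemma]{Examples}
\newtheorem{notations}[lemma]{Notations}
\numberwithin{equation}{section}

\begin{document}

\title[Thom-Sebastiani with an arbitrary outer function]
{A Thom-Sebastiani formula for mixed Hodge structures with an arbitrary outer function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_1,\dots,f_r$ be holomorphic functions in separate variables. The Thom-Sebastiani theorem describes the limit mixed Hodge structure of their sum. We prove a formula for $P(f_1,\dots,f_r)$, where $P$ is any holomorphic germ. The singularities of $P$ and of the $f_i$ are unrestricted, and the coefficients may be mixed Hodge modules. The formula is an isomorphism over $\Q$, so it includes the extension data. If the $f_i$ have isolated singularities, it expresses the mixed Hodge structure of $P(f_1,\dots,f_r)$ by $P$ and their Steenbrink mixed Hodge structures. For nondegenerate convenient weighted homogeneous $P$, the Hodge filtration is given by integrals $\int e^{-P}t^{\beta-N/2\pi i}dt/t$. For $P=t_1+t_2$ these give the Gamma twist of Balnojan and Hertling. We also confirm their expectation that the twisted tensor product of polarized Steenbrink mixed Hodge structures is polarized.
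\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

\noindent
This paper is about composite functions
\[
h=P(f_1(x_1),\dots,f_r(x_r)),
\]
where $P:(\C^r,0)\to(\C,0)$ is a holomorphic germ and the $f_i$ are holomorphic functions in separate sets of variables. The cohomology of the Milnor fiber $\Mil(h)$ carries a mixed Hodge structure (MHS) and a monodromy $T=T_se^N$. We want to obtain both from the corresponding data of the $f_i$.

Write $H_{(\alpha)}$ for the eigenspace of $T_s$ with eigenvalue $e^{-2\pi i\alpha}$, and put
\[
G:=\Gamma\Bigl(\alpha-\frac{N}{2\pi i}\Bigr)\quad\text{on }H_{(\alpha)},\qquad 0<\alpha\le1 .
\]
If $f_1$ and $f_2$ are isolated singularities with vanishing cohomologies $H'$ and $H''$, then that of $f_1+f_2$ is $H=H'\otimes H''$. Balnojan and Hertling \cite[corollary 6.5]{BH17} proved
\begin{equation}\label{1.1}
G(F^pH)=\sum_{\substack{0<\beta,\gamma\le1\\ q+q'+2-\lceil\beta+\gamma\rceil=p}}
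G(F^qH'_{(\beta)})\otimes G(F^{q'}H''_{(\gamma)}).
\end{equation}
This corrects a formula in \cite{SS85}, where $G$ is missing.

The case of a sum is now well understood. Maxim, Saito and Sch\"urmann \cite{MSS20} treat filtered $\mathcal D$-modules. M.~Saito \cite[theorem 5.3]{Sa26} treats arbitrary mixed Hodge modules and arbitrary $f_1,f_2$, with a twist by the Beta function; the first version of his manuscript dates from 1990. A motivic version is in \cite{Mot26}.

For other $P$, the Hodge theoretic results known to us are formulas for spectral pairs or in Grothendieck groups. N\'emethi \cite{Ne91} studied the topology for $r=2$, and N\'emethi and Steenbrink \cite{NS95} computed spectral pairs for $r=2$. Terasoma \cite{Te00} treated Newton nondegenerate $P$. Guibert, Loeser and Merle computed the motivic Milnor fiber for nondegenerate $P$ \cite{GLM05} and for $r=2$ \cite{GLM09}. Such formulas do not see extension data, and in particular not the twist in \eqref{1.1}. We determine the MHS itself, for every $r$ and every $P$. There are five steps.

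Step 1 (section \ref{s2}) is preparatory. The nearby and vanishing cycles $\Psi_fM=\psi_fM\oplus\varphi_{f,1}M$ of a mixed Hodge module $M$ form a module over a finite dimensional algebra $\Lambda$, generated by $T_s$, $N$, $\can$, $\Var$ and the two projections. We describe monodromic mixed Hodge modules in terms of $\Lambda$.

Step 2 (section \ref{s3}) contains the main result, theorem \ref{t3.1}. A special case is the following (corollary \ref{t3.4}). For each germ $P$ there is a complex $A_P^\bullet$ of MHS, whose terms are projective right $\Lambda^{\otimes r}$-modules, such that
\begin{equation}\label{1.2}
i_Z^*\psi_h(M_1\boxtimes\dots\boxtimes M_r)\ \cong\
A_P^\bullet\otimes_{\Lambda^{\otimes r}}
(\Psi_{f_1}M_1\boxtimes\dots\boxtimes\Psi_{f_r}M_r)
\end{equation}
on $Z=\prod f_i^{-1}(0)$. Apart from the bounds on the monodromies which fix $\Lambda$, the complex $A_P^\bullet$ is independent of the $f_i$ and the $M_i$. The proof uses no resolution and no Newton polyhedron of $P$. It considers the family $P(f_1/s,f_2,\dots,f_r)$. Its nearby cycles along $Z$ are locally constant in $s\in\C^*$ and extend to $s=0$ and to $s=\infty$. This forces them to be a nilpotent orbit, so the fiber at $s=1$ equals the limit at $s=0$.

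Step 3 (section \ref{s4}) computes the Hodge filtration for a class of weighted homogeneous $P$. In theorem \ref{t4.2} the Mellin transform of $e^{-P}$ takes the place of the Gamma factors on the right of \eqref{1.1}.

Step 4 (section \ref{s5}) is linear algebra. Theorem \ref{t5.1} shows that \eqref{1.1} defines a product of polarized Steenbrink MHS. This was expected in \cite[remark 6.6 (iv)]{BH17}.

Step 5 (section \ref{s6}) applies the steps 2 and 3 to Milnor fibers. If the $f_i$ have isolated singularities, their Steenbrink MHS together with $P$ determine the MHS of $h$ (theorem \ref{t6.1}). The further information in their Brieskorn lattices drops out, however degenerate $P$ is.

Several ideas are borrowed. Section \ref{s2} reformulates results of T.~Saito \cite{SaT22} and M.~Saito \cite[section 4]{Sa26}. The use of Verdier's specialization \cite{Ve83} for Thom-Sebastiani theorems is due to M.~Saito, after discussions with Deligne. For $P(t)=t$ and constructible complexes, the plan of the proof of proposition \ref{t3.3} is that of \cite[lemma 2.1]{Sa26}. The description of nearby cycles as a kernel is Beilinson's \cite{Be87}. Section \ref{s4} follows the description of the Hodge filtration by leading terms of periods, which is due to Varchenko \cite{Va82} and Scherk and Steenbrink \cite{SS85}.

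\section{Monodromic mixed Hodge modules}\label{s2}

\noindent
We fix notations and put the known classification of monodromic mixed Hodge modules into the form which is needed later.

\begin{notations}\label{t2.1}
$\MHM(X)$ is the category of graded polarizable $\Q$-mixed Hodge modules on a complex space $X$. We fix $\sqrt{-1}$, so that Tate twists only shift filtrations. A map of {\it type} $(-k,-k)$ is a morphism $M\to M'(-k)$. Direct images under closed embeddings are not written.

For a holomorphic function $g$, the functors $\psi_g$ and $\varphi_g$ are normalized to be exact, an index 1 denotes the unipotent part, and $\Psi_g:=\psi_g\oplus\varphi_{g,1}$. For a tuple $g=(g_1,\dots,g_k)$ put
\[
\Psi_g:=\Psi_{g_k}\circ\dots\circ\Psi_{g_1}.
\]
Each factor comes with its two projections and with $T_s,N,\can,\Var$. We call these the {\it operators} of $\Psi_g$.

Mixed Hodge modules are stable under external products, cohomological pull-backs and cohomological projective direct images \cite[3.28, 2.19, 2.14]{Sa90}. We also use the following standard facts from \cite{Sa88}\cite{Sa90}. Here $i$ and $j$ are the inclusions of $\{g=0\}$ and $\{g\ne0\}$.
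\begin{itemize}
\item[(F1)] The functor to perverse sheaves is exact and faithful. So a morphism of the underlying perverse sheaves is a morphism in $\MHM$ if it becomes one after precomposing with an epimorphism in $\MHM$.
\item[(F2)] $\Psi_g$ commutes with closed embeddings, with external products in other variables, and with tensoring by an admissible variation of MHS defined near $\{g=0\}$. For $\HH$ as in definition \ref{t2.2} (a), $\psi_g(M\otimes g^*\HH)=\psi_gM\otimes H$.
\item[(F3)] \cite[2.24]{Sa90} $i^*M$ is represented by $\can:\psi_{g,1}M\to\varphi_{g,1}M$ in the degrees $-1,0$. The kernel of $j_!j^*M\to M$ is $H^{-1}i^*M$. The kernel of $j_!j^*M\to j_*j^*M$ is the invariant part $(\psi_gM)^T$.
\item[(F4)] \cite[2.28]{Sa90} $M\mapsto(j^*M,\varphi_{g,1}M,\can,\Var)$ is an equivalence onto the category of such quadruples with extendable first entry and $\Var\circ\can=N$.
\end{itemize}
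\end{notations}

\begin{definition}\label{t2.2}
(a) Let $H$ be a graded polarizable MHS with an automorphism $T_s$ of finite order and a commuting map $N$ of type $(-1,-1)$. Its {\it nilpotent orbit} $\HH$ is the following admissible variation of MHS on $\C^*$. The space of multivalued flat sections is $(H,W_\bullet)$, the monodromy is $T_se^N$, and $F^p\HH$ is spanned by the elementary sections
\[
es(a,\beta):=t^{\beta-N/2\pi i}a,\qquad a\in F^pH_{(\beta)}.
\]
Its limit at $0$ and its fiber at $1$ are both equal to $H$.

(b) Fix $d,n\ge1$. The algebra
\[
R:=\Q[T]/(T^d-1)^n=\Q[T_s,N]/(T_s^d-1,N^n)
\]
is a split MHS, with $T_s^aN^k$ of type $(-k,-k)$. Its nilpotent orbit is called $\RR$.

(c) $\Lambda$ is the finite dimensional $\Q$-algebra whose modules are the sums $E=E_\psi\oplus E_\varphi$ with commuting endomorphisms $T_s,N$ of $E_\psi$ and maps $\can:E_\psi^{T_s}\to E_\varphi$ and $\Var:E_\varphi\to E_\psi^{T_s}$ such that
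\[
T_s^d=\id,\quad N^n=0,\quad \Var\circ\can=N|_{E_\psi^{T_s}},\quad(\can\circ\Var)^n=0.
\]
It is a split MHS, with $N$ and $\Var$ of type $(-1,-1)$ and the other generators of type $(0,0)$. A {\it Hodge $\Lambda$-module} on $X$ is an $E\in\MHM(X)$ with an action $\Lambda\otimes E\to E$ in $\MHM(X)$. For a right Hodge $\Lambda$-module $A$ on $Y$, let $A\otimes_\Lambda E\in\MHM(Y\times X)$ be the coequalizer of the two maps $A\boxtimes(\Lambda\otimes E)\to A\boxtimes E$. The same notation is used for $\Lambda^{\otimes r}$.

(d) Regard $\Lambda=\Lambda_\psi\oplus\Lambda_\varphi$ as a left module over itself. By (F4), the nilpotent orbit of $\Lambda_\psi$ and the MHS $\Lambda_\varphi$ glue to a module $\UU\in\MHM(\C)$ with $\Psi_t\UU=\Lambda$. Right multiplication makes $\UU$ a right Hodge $\Lambda$-module.

(e) A mixed Hodge module on $X\times\C^*$ or on $X\times\C$ is {\it monodromic} if it extends to $X\times\P^1$ and if the cohomology sheaves of its underlying complex are locally constant on each $\{x\}\times\C^*$.
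\end{definition}

$\Psi_fM$ is a Hodge $\Lambda$-module as soon as $(T^d-1)^n=0$ on it. Such $d$ and $n$ always exist locally, and globally in the algebraic case.

The functor $(\psi_t,T)$ is an equivalence from monodromic perverse sheaves on $X\times\C^*$ to perverse sheaves on $X$ with an automorphism \cite{Ve83}. The next lemma lifts this to $\MHM$. It is the place where the extension to $t=\infty$ is used.

\begin{lemma}\label{t2.3}
Let $V\in\MHM(X\times\C^*)$ be monodromic.

(a) Suppose $(T^d-1)^n=0$ on $\psi_tV$. The epimorphism of perverse sheaves $\varepsilon_V:\psi_tV\boxtimes\RR[1]\to V$ which corresponds to the multiplication $\psi_tV\otimes R\to\psi_tV$ is a morphism in $\MHM$.

(b) Let $i_1$ be the inclusion of $\{t=1\}$. Transport along the positive real axis is an isomorphism $\psi_tV\cong H^{-1}i_1^*V$ in $\MHM(X)$.
\end{lemma}

{\bf Proof:}
(a) Let $j:X\times\C^*\to X\times\P^1$ be the inclusion and $p:X\times\P^1\to X$ the projection. Put $V':=j_*(V\otimes\RR^\vee)$ and $E:=H^{-1}p_*V'$. Adjunction identifies $E\boxtimes\Q[1]$ with the largest perverse subsheaf of $V\otimes\RR^\vee$ with trivial monodromy. This inclusion respects $F$, because the $\mathcal D$-module of $E$ consists of the sections of $V'$ which are horizontal along $p$, with the induced filtration. It respects $W$, because $W_kE=H^{-1}p_*W_{k+1}V'$. Applying $\psi_t$ and (F2) gives
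\[
E\cong(\psi_tV\otimes R^\vee)^T=\Hom_R(R,\psi_tV)=\psi_tV
\]
in $\MHM(X)$. Tensoring the inclusion with $\RR$ and contracting gives $\varepsilon_V$.

(b) The claim is local on $X$, so we can choose $d,n$ as in (a). The transport is the restriction of $\varepsilon_V$ to $t=1$, evaluated on $1\in R$. This element has type $(0,0)$.
\hfill$\Box$

\begin{lemma}\label{t2.4}
Let $M\in\MHM(X\times\C)$ be monodromic, with $(T^d-1)^n=0$ on $\Psi_tM$. Then there is a natural isomorphism $\UU\otimes_\Lambda\Psi_tM\cong M$.
\end{lemma}

{\bf Proof:}
Put $E:=\Psi_tM$ and $M_0:=\UU\boxtimes E$. The action $u:\Psi_tM_0=\Lambda\otimes E\to E$ is a morphism of Hodge $\Lambda$-modules. Its component $u_\psi$ gives a morphism of perverse sheaves $\tilde u:M_0\to M$ over $\C^*$ with $\tilde u\circ\varepsilon_{M_0}=\varepsilon_M\circ(u_\psi\boxtimes\id)$. By lemma \ref{t2.3} (a) and (F1), $\tilde u$ is a morphism in $\MHM$. By (F4) it extends to $X\times\C$, with $\Psi_t\tilde u=u$. The functor $\Psi_t$ is exact and faithful on monodromic modules, and $u$ induces $\Lambda\otimes_\Lambda E\cong E$. The claim follows.
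\hfill$\Box$

\begin{examples}\label{t2.5}
(i) Let $\mathbf 1$ be the $\Lambda$-module with $E_\psi=\Q$, $T_s=\id$, $E_\varphi=0$. Then $\UU\otimes_\Lambda\mathbf 1=\Q_\C[1]$.

(ii) For $H$ as in definition \ref{t2.2} (a), let $J(H)$ have $E_\psi=H$, $E_\varphi=H^{T_s}$, $\can=\id$, $\Var=N$. Then $\UU\otimes_\Lambda J(H)=j_!\HH[1]$.
\end{examples}

\section{The formula for an arbitrary outer function}\label{s3}

\noindent
We allow several outer functions, and we let them depend on parameters. This generality reduces the proof to the substitution of one function.

Let $Y$ be a complex space and $U$ an open neighborhood of $\{0\}\times Y$ in $\C^r\times Y$. Let $P=(P_1,\dots,P_k)$ be a tuple of holomorphic functions on $U$ with
\begin{equation}\label{3.1}
\{P_1=\dots=P_k=0\}\subset\{0\}\times Y .
\end{equation}
Any tuple satisfies \eqref{3.1} after appending the coordinates $t_1,\dots,t_r$.

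\begin{theorem}\label{t3.1}
Let $P$ be as above and $M'\in\MHM(Y)$. Define the right Hodge $\Lambda^{\otimes r}$-module
\[
A:=\Psi_P(\UU^{\boxtimes r}\boxtimes M')\in\MHM(Y).
\]
For $i=1,\dots,r$ let $f_i$ be a holomorphic function on a complex space $X_i$, and let $M_i\in\MHM(X_i)$, with $(T^d-1)^n=0$ on $\Psi_{f_i}M_i$. Let $h$ be the tuple $P(f_1(x_1),\dots,f_r(x_r),y)$. Then there is an isomorphism of mixed Hodge modules
\[
\Psi_h(M_1\boxtimes\dots\boxtimes M_r\boxtimes M')\cong
A\otimes_{\Lambda^{\otimes r}}(\Psi_{f_1}M_1\boxtimes\dots\boxtimes\Psi_{f_r}M_r).
\]
It is natural in the $M_i$ and in $M'$. The operators of $\Psi_h$ correspond to the operators of $\Psi_P$ on $A$.
\end{theorem}

The proof follows after proposition \ref{t3.3}. Until then $r=1$, and we write $X,f,M,t$. Let $\XX\subset X\times\P^1_t\times\P^1_s$ be the hypersurface with the affine equation $f(x)=st$, and $q:\XX\to X$ the projection. The part of $\XX$ over $s\in\C^*$ is $X\times\C^*$, embedded by $t=f(x)/s$. There $H^1q^*M=M\boxtimes\Q[1]$. The {\it specialization} of $M$ is
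\[
\Sp M:=(\psi_sH^1q^*M)|_{X\times\C}.
\]
By construction it extends to $t=\infty$. So it is monodromic by \cite{Ve83}.

Put $\Omega:=X\times U\times\P^1_s$, with points $(x,t,y,s)$. Regard $P$ as a tuple of functions on $\Omega$. Let $K$ and $K'$ be constructible complexes on $X$ and $Y$. For a sheaf $L$ on $\C^*$, let $\KK(L)$ be the complex $K\boxtimes K'\boxtimes L$ on $\{s\in\C^*,\ t=f(x)/s\}\subset\Omega$, extended by zero to $\Omega$. The following lemma contains all the topology which we need.

\begin{lemma}\label{t3.2}
(a) If $L$ is a local system, the stalks of $\Psi_P\KK(L)$ along $s=0$ vanish.

(b) If $L$ is the extension by zero of $\Q_{\C^*-\{1\}}$, the stalks of $\Psi_P\KK(L)$ along $s=1$ vanish.

(c) The cohomology sheaves of $\Psi_P\KK(\Q)$ are locally constant on each $\{(x,t,y)\}\times\C^*$.
\end{lemma}

{\bf Proof:}
By \eqref{3.1}, points of the supports with $s\ne\infty$ have $t=0$ and $f(x)=0$. Fix such an $(x,0,y)$. For (c) it suffices to show that restriction of cohomology from $\{(x,0,y)\}\times D$ to $(x,0,y,s_0)$ is bijective, for every closed disk $D\subset\C^*$ and every $s_0\in D$.

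Up to shift, $\varphi_{g,1}$ is a direct summand of the cone of $i^*\to\psi_g[1]$. The three assertions at $(x,0,y)$ are stable under shifts, cones and summands. So we may replace $\Psi_P$ by a composition $\Xi$ of functors each of which is $\psi_{P_l}$ or the restriction to $\{P_l=0\}$. Such a $\Xi$ is defined on all bounded below complexes of sheaves, both on $\Omega$ and on $U$. It is local. It commutes with the direct image by $\pi:\Omega\to U$ on complexes whose support is proper over $U$.

Let $C\subset\C$ be compact, $C_\epsilon$ its closed $\epsilon$-neighborhood, and $B_\epsilon\subset X$ the closed $\epsilon$-ball around $x$ in a local embedding. Let $\KK_\epsilon$ be the restriction of $\KK=\KK(L)$ to $B_\epsilon\times U\times C_\epsilon$, extended by zero. We claim
\begin{equation}\label{3.2}
H^m(\{(x,0,y)\}\times C,\Xi\KK)=\varinjlim_{\epsilon\to0}H^m(\Xi R\pi_*\KK_\epsilon)_{(0,y)} .
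\end{equation}
Put $Q_\epsilon:=B_\epsilon\times\{(0,y)\}\times C_\epsilon$. By proper base change the term on the right is $H^m(Q_\epsilon,\Xi\KK_\epsilon)$. The map $\Xi\KK\to\Xi\KK_\epsilon$ is an isomorphism near $Q_{\epsilon'}$ for $\epsilon'<\epsilon$. So there are restriction maps
\[
H^m(Q_\epsilon,\Xi\KK)\to H^m(Q_\epsilon,\Xi\KK_\epsilon)\to H^m(Q_{\epsilon'},\Xi\KK),
\]
and the two inductive systems have the same limit. This proves \eqref{3.2}.

Fix a small $\epsilon$. By the Milnor fibration theorem for constructible complexes \cite{Le77}\cite{Sch03}, $K_f:=Rf_*(K|_{B_\epsilon})$ has locally constant cohomology on some punctured disk around $0$. Put $c_t(s):=st$. By proper base change and the projection formula,
\begin{equation}\label{3.3}
(R\pi_*\KK_\epsilon)_{(t,y')}=R\Gamma(C_\epsilon,L\otimes c_t^*K_f)\otimes K'_{y'},
\end{equation}
where $L$ is extended by zero to $s=0$. For all sufficiently small $t$, including $t=0$, the complex $c_t^*K_f$ has locally constant cohomology on $C_\epsilon-\{0\}$.

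For (a) take $C=\{0\}$, and for (b) take $C=\{1\}$. Then $L\otimes c_t^*K_f$ vanishes at the center of the disk $C_\epsilon$ and has locally constant cohomology elsewhere. Hence \eqref{3.3} is zero. So $R\pi_*\KK_\epsilon$ vanishes near $(0,y)$, and \eqref{3.2} gives the claims.

For (c) compare $C=D$ with $C=\{s_0\}$. By \eqref{3.3}, the restriction map between the two complexes $R\pi_*\KK_\epsilon$ is an isomorphism near $(0,y)$. Again \eqref{3.2} gives the claim.
\hfill$\Box$

\begin{proposition}\label{t3.3}
There is an isomorphism
\[
\Psi_h(M\boxtimes M')\cong\Psi_P(\Sp M\boxtimes M')
\]
in $\MHM(X\times Y)$, natural in $M,M'$ and compatible with the operators.
\end{proposition}

{\bf Proof:}
Let $\MM$ be the restriction of $H^1q^*M\boxtimes M'$ to $X\times U\times\C^*$. The module $V:=\Psi_P\MM$ is supported on $t=0$, so it is a module on $X\times Y\times\C^*$. It extends to $s\in\P^1$, because $\MM$ and $P$ extend to $\Omega$. By lemma \ref{t3.2} (c) it is monodromic. We construct isomorphisms
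\[
\Psi_h(M\boxtimes M')\cong H^{-1}i_1^*V\cong\psi_sV\cong\Psi_P\psi_s\MM=\Psi_P(\Sp M\boxtimes M').
\]
The second one is lemma \ref{t2.3} (b).

For the first one let $j_1$ be the inclusion of $\{s\ne1\}$. There is an exact sequence
\[
0\to M\boxtimes M'\to j_{1!}j_1^*\MM\to\MM\to0,
\]
with the first term placed on $\{s=1,\ t=f(x)\}$. Apply $\Psi_P$. The first term becomes $\Psi_h(M\boxtimes M')$. The middle term becomes $j_{1!}j_1^*V$, by lemma \ref{t3.2} (b) and (F1). Now use (F3).

For the third one let $j$ be the inclusion of $\{s\in\C^*\}$ in $\{s\in\C\}$. Work locally, and take $R$ for numbers $d',n'$ such that $(T^{d'}-1)^{n'}$ kills $\psi_s\MM$ and $\psi_sV$. Regard $\RR$ as a variation in the variable $s$. By (F2) and (F3),
\begin{equation}\label{3.4}
\psi_s\MM=(\psi_s\MM\otimes R^\vee)^T
=\ker\bigl(j_!(\MM\otimes\RR^\vee)\to j_*(\MM\otimes\RR^\vee)\bigr),
\end{equation}
and the same holds for $V$. Over $s\in\C^*$ we have $\Psi_P(\MM\otimes\RR^\vee)=V\otimes\RR^\vee$. So lemma \ref{t3.2} (a) and (F1) give
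\[
\Psi_Pj_!(\MM\otimes\RR^\vee)=j_!(V\otimes\RR^\vee).
\]
On constructible complexes $\Psi_P$ commutes with Verdier duality. Lemma \ref{t3.2} (a), applied to the duals of $M$, $M'$ and $\RR^\vee$, therefore gives
\[
\Psi_Pj_*(\MM\otimes\RR^\vee)=j_*(V\otimes\RR^\vee).
\]
Applying the exact functor $\Psi_P$ to \eqref{3.4} yields $\Psi_P\psi_s\MM\cong\psi_sV$. This isomorphism does not change if $d',n'$ are replaced by multiples, because \eqref{3.4} is compatible with the resulting inclusion of the $\RR^\vee$. So the local isomorphisms glue.

Each step is natural in $M$ and $M'$ and commutes with the operators of $\Psi_P$.
\hfill$\Box$

\bigskip
{\bf Proof of theorem \ref{t3.1}:}
Let first $r=1$. Proposition \ref{t3.3} for a point $Y$ and $P=t$ gives an isomorphism $\Psi_fM\cong\Psi_t\Sp M$ of Hodge $\Lambda$-modules. So $\Sp M\cong\UU\otimes_\Lambda\Psi_fM$ by lemma \ref{t2.4}. Now proposition \ref{t3.3}, the exactness of $\Psi_P$ and (F2) give
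\[
\Psi_h(M\boxtimes M')\cong\Psi_P\bigl((\UU\otimes_\Lambda\Psi_fM)\boxtimes M'\bigr)
=\Psi_P(\UU\boxtimes M')\otimes_\Lambda\Psi_fM .
\]

For general $r$, apply this to $f_1$. Take as parameter space a neighborhood of $\{f_2=\dots=f_r=0\}$ in $X_2\times\dots\times X_r\times Y$, and as outer tuple $P(t_1,f_2,\dots,f_r,y)$, which satisfies \eqref{3.1}. The effect is that $(X_1,f_1,M_1)$ is replaced by $(\C,t_1,\UU)$ and that $\otimes_\Lambda\Psi_{f_1}M_1$ is applied to the result. Repeat this for $f_2,\dots,f_r$. By naturality in $M'$, each step respects the right actions of $\Lambda$ on the factors $\UU$ which were introduced before.
\hfill$\Box$

\bigskip
Now let $P:(\C^r,0)\to(\C,0)$ be a single germ. Apply the complexes of functors $\can:\psi_{t_i,1}\to\varphi_{t_i,1}$, $i=1,\dots,r$, successively to $\psi_P\UU^{\boxtimes r}$. Call the total complex $A_P^\bullet$. It lies in the degrees $-r,\dots,0$, and by (F3)
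\[
A_P^\bullet=i_0^*\psi_P\UU^{\boxtimes r}.
\]
In the same way, $f_1,\dots,f_r$ give a complex of exact functors which represents the restriction $i_Z^*$ to $Z=\prod f_i^{-1}(0)$.

\begin{corollary}\label{t3.4}
For every germ $P$ and all $f_i,M_i$ as in theorem \ref{t3.1}, there is an isomorphism \eqref{1.2} of complexes of mixed Hodge modules, compatible with $T_s$ and $N$. The terms of $A_P^\bullet$ are projective right $\Lambda^{\otimes r}$-modules. The same holds with $\varphi_h,\varphi_P$ in place of $\psi_h,\psi_P$.
\end{corollary}

{\bf Proof:}
Apply theorem \ref{t3.1} to a point $Y$ and the tuple $(P,t_1,\dots,t_r)$. On both sides, the terms of the complexes are summands cut out by operators, and the differentials are built from operators.

The functor $\Psi_{(t_1,\dots,t_r)}$ is exact and faithful on the perverse sheaves which are constructible for the coordinate stratification \cite{GGM85}. For a finite dimensional $\Lambda^{\otimes r}$-module $E$ it maps $\UU^{\boxtimes r}\otimes_{\Lambda^{\otimes r}}E$ to $E$. So this perverse sheaf is an exact functor of $E$, and then so is $A_P^k\otimes_{\Lambda^{\otimes r}}E$. Thus $A_P^k$ is flat. Being finite dimensional, it is projective.
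\hfill$\Box$

\section{The Gamma function of a weighted homogeneous polynomial}\label{s4}

\noindent
Here we evaluate $A_P^\bullet$ on the modules in the examples \ref{t2.5}. Let $r\ge2$, and let $P$ be weighted homogeneous of degree 1 with weights $w\in\Q_{>0}^r$. We assume:
\begin{equation}\label{4.1}
\begin{array}{c}
\text{the restriction of $P$ to any coordinate subspace}\\
\text{has no critical point outside of $0$.}
\end{array}
\end{equation}
This holds if $P$ is convenient and Newton nondegenerate.

\begin{notations}\label{t4.1}
Let $I\subset\{1,\dots,r\}$, and let $H_i$ for $i\in I$ be as in definition \ref{t2.2} (a). Put $H_I:=\bigotimes_{i\in I}H_i$. It has operators $T_{i,s},N_i$, where $T_{i,s}=\id$ and $N_i=0$ for $i\notin I$. For $\beta\in\Q^r$, let $H_{I,(\beta)}$ be the subspace on which each $T_{i,s}$ acts by $e^{-2\pi i\beta_i}$. Let $\HH_I$ be the external product of the nilpotent orbits, on $\{\prod_{i\in I}t_i\ne0\}\subset\C^r$, and let $j_!\HH_I$ be its extension by zero. For any germ $P$ we have the MHS
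\begin{equation}\label{4.2}
H^l(\Mil(P),j_!\HH_I):=H^{l-r+1}i_0^*\psi_P(j_!\HH_I[r]).
\end{equation}
\end{notations}

By \eqref{4.1}, $P$ is a stratified submersion outside of $0$. So $\varphi_P(j_!\HH_I[r])$ is supported at $0$. Hence \eqref{4.2} vanishes for $l\ne r-1$, except for $H^0=\Q$ if $I=\emptyset$. Put
\[
H(P,I):=H^{r-1}(\Mil(P),j_!\HH_I)=H^{r-1}(P^{-1}(1),j_!\HH_I),
\]
where the last equality is meant for the vector spaces. For $\beta\in\Q_{>0}^r$ and $a\in H_{I,(\beta)}$ consider the form
\[
\omega(\beta,a):=\Bigl(\prod_{l=1}^rt_l^{\beta_l-N_l/2\pi i}\Bigr)a\ \frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_r}{t_r}.
\]
The logarithmic de Rham complex with residues in $(0,1]$ resolves $j_!\HH_I$. So $\omega/dP$ defines a section $s[\omega](\tau)\in H^{r-1}(P^{-1}(\tau),j_!\HH_I)$. By homogeneity it is elementary of order $w\cdot\beta-1>-1$. Identify the fibers over $\R_{>0}$ by flat transport and define
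\[
\Gamma_P(\beta,a):=\int_0^\infty e^{-\tau}s[\omega(\beta,a)](\tau)\,d\tau\ \in H(P,I)_{(w\cdot\beta)} .
\]
Its value on a relative cycle in $P^{-1}(1)$ is the integral of $e^{-P}\omega(\beta,a)$ over the weighted cone on this cycle.

\begin{theorem}\label{t4.2}
$G(F^pH(P,I))$ is spanned by the vectors
\[
\Gamma_P(\beta,a)\quad\text{with }\beta\in\Q^r_{>0}\text{ and }a\in F^{\,p-r+\lceil w\cdot\beta\rceil}H_{I,(\beta)} .
\]
\end{theorem}

{\bf Proof:}
Let $\mathcal N$ be the algebraic left $\mathcal D$-module of $j_!\HH_I[r]$, and $B=\mathcal N[\paa_\tau]$ its direct image under the graph embedding of $P$. Index the $V$-filtration of $B$ such that $\tau\paa_\tau-\gamma$ is nilpotent on $\Gr_V^\gamma$. Let $K^\bullet$ be the complex of global sections of $\Omega_{\C^r}^{\bullet+r}\otimes B$. Its differential is $\delta=\nabla-\paa_\tau\,dP\wedge$. The map $s[\,\cdot\,]$ is defined on all of $K^0$, commutes with $\tau$ and $\paa_\tau$, and kills $\delta K^{-1}$. Index the Hodge filtration of $K^\bullet$ such that $F^pK^0$ induces $F^p$ on the cohomology bundle.

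The Hodge filtration of $\mathcal N$ is generated over the filtered ring $\mathcal D$ by that of the Deligne lattice with residues in $(-1,0]$. This is \cite[3.2]{Sa88}\cite[2.8]{Sa90} in one variable, and it passes to external products. Modulo $\delta K^{-1}$, a derivative $\paa_{t_l}$ can be replaced by $(\paa P/\paa t_l)\paa_\tau$. Therefore
\begin{equation}\label{4.3}
F^pK^0=\delta F^pK^{-1}+\bigl\langle\,\omega(\beta,a)\paa_\tau^k\ \big|\ k\ge0,\ a\in F^{p-r+1+k}H_{I,(\beta)}\bigr\rangle .
\end{equation}

Let $\xi=\sum w_lt_l\paa_{t_l}$ and $\mathcal E:=\delta\iota_\xi+\iota_\xi\delta+\tau\paa_\tau$. For an $\mathcal N$-valued form $\eta$ one has $\tau\paa_\tau(\eta\paa_\tau^k)=P\eta\paa_\tau^{k+1}-(k+1)\eta\paa_\tau^k$. As $\xi P=P$, this gives
\[
\mathcal E(\eta\paa_\tau^k)=(\mathrm{Lie}_\xi\eta-(k+1)\eta)\paa_\tau^k .
\]
So $\mathcal E$ is locally finite. Its generalized eigenspaces $K_e^\bullet$ define a grading, in which $\omega(\beta,a)\paa_\tau^k$ has degree $w\cdot\beta-1-k$. The filtration $F$ is graded because it has homogeneous generators, and $V$ is graded because it is $\mathcal E$-invariant. On the cohomology of $\Gr_V^\gamma K^\bullet$, $\mathcal E$ acts as $\tau\paa_\tau$. Hence
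\begin{equation}\label{4.4}
\Gr_V^\gamma K^\bullet_e\ \text{ is acyclic for }\gamma\ne e .
\end{equation}

Fix $\alpha\in(0,1]$ and $e:=\alpha-1$. For $\gamma<e$ we have $\gamma<0$, so $(\Gr_V^\gamma B,F)$ is, up to a shift of $F$, a summand of the filtered module of $\varphi_P(j_!\HH_I[r])$. It is thus the direct image of a filtered vector space at $0$, and its de Rham complex is strict. By \eqref{4.4}, $F^p\Gr_V^\gamma K_e^\bullet$ is acyclic. Therefore $F^pV^eK_e^\bullet\to F^pK_e^\bullet$ is a quasi-isomorphism, and
\begin{equation}\label{4.5}
s[F^pV^eK_e^0]=s[F^pK^0_e].
\end{equation}

$H(P,I)$ is the largest quotient of $\psi_P(j_!\HH_I[r])$ with support in $0$. The quotient map is strict. So the induced map
\[
\sigma:V^eK^0\to H^0(\Gr_V^eK^\bullet)\to H(P,I)_{(\alpha)}
\]
sends $F^p$ onto $F^p$. By \eqref{4.4} it kills the components of degree $\ne e$. Under the comparison isomorphism of Kashiwara and Malgrange \cite[3.4.12]{Sa88}, $\sigma(\omega)$ is, up to a fixed nonzero constant, the coefficient of $\tau^{e-N/2\pi i}$ in $s[\omega]$. For $\omega$ of degree $e$, the section $s[\omega]$ has no other terms. With \eqref{4.5} we find
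\[
es(F^pH(P,I)_{(\alpha)},e)=s[F^pK_e^0].
\]
By \eqref{4.3}, the right hand side is spanned by the $\paa_\tau^ks[\omega(\beta,a)]$ with $w\cdot\beta=\alpha+k$ and $a\in F^{p-r+1+k}$. Here $k+1=\lceil w\cdot\beta\rceil$.

Finally write $s[\omega(\beta,a)]=es(b,\alpha+k-1)$. Then $\paa_\tau^ks[\omega(\beta,a)]=es(b',e)$ with $b'=\prod_{l=0}^{k-1}(\alpha+l-\frac{N}{2\pi i})\,b$, and
\[
Gb'=\Gamma\Bigl(\alpha+k-\frac{N}{2\pi i}\Bigr)b=\Gamma_P(\beta,a).\qquad\Box
\]

\begin{examples}\label{t4.3}
(i) Let $P=t_1+t_2$. Then $H(P,I)=0$ unless $I=\{1,2\}$. In that case evaluation on the segment from $(1,0)$ to $(0,1)$ identifies $H(P,I)$ with $H_1\otimes H_2$, and
\[
\Gamma_P(\beta,a)=\Gamma\Bigl(\beta_1-\frac{N_1}{2\pi i}\Bigr)\Gamma\Bigl(\beta_2-\frac{N_2}{2\pi i}\Bigr)a .
\]
Generators with some $\beta_l>1$ are redundant, because $\Gamma(x+1)=x\Gamma(x)$ and $N_lF^q\subset F^{q-1}$. So theorem \ref{t4.2} becomes \eqref{1.1}.

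(ii) Let $P=t_1^2+ct_1t_2+t_2^2$ with $|c|<2$, and $I=\{1,2\}$. Put $b_l:=\beta_l-N_l/2\pi i$. The value of $\Gamma_P(\beta,a)$ on the thimble $\R_{>0}^2$ is the hypergeometric series
\[
\frac14\sum_{k\ge0}\frac{(-c)^k}{k!}\,\Gamma\Bigl(\frac{b_1+k}2\Bigr)\Gamma\Bigl(\frac{b_2+k}2\Bigr)a .
\]
\end{examples}

\section{The product of polarized Steenbrink MHS}\label{s5}

\noindent
This section works over $\R$ and is independent of the previous ones. We recall the notions from \cite{BH17}.

A {\it Steenbrink PMHS} of weight $m$ is a real MHS $H$ with a bilinear form $S$ and an isometry $T=T_se^N$ with eigenvalues in $S^1$, with two properties. First, $T_s$ preserves $F$. Second, the generalized eigenspace for the eigenvalue 1 and the sum of the other ones are, with $N$ and $S$, polarized MHS of the weights $m+1$ and $m$. We write $m+\theta$ for these weights, with $\theta=1$ respectively $\theta=0$. Thus $W$ is the weight filtration of $N$ with center $m+\theta$,
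\[
NF^p\subset F^{p-1},\qquad S(F^p,F^{m+\theta+1-p})=0,\qquad i^{p-q}S(a,N^l\overline a)>0,
\]
the last for primitive $a\ne0$ of type $(p,q)$ in $\Gr^W_{m+\theta+l}$. In a {\it signed} Steenbrink PMHS, $N^l$ is replaced by $(-N)^l$.

The normalized Seifert form $L$ is defined by $S(a,b)=-L(a,\nu b)$. Here $\nu=-N/(T-\id)$ for the eigenvalue 1 and $\nu=(T-\id)^{-1}$ otherwise. The $(-1)^{m+\theta}$-symmetry of $S$ is equivalent to
\begin{equation}\label{5.1}
L(b,a)=(-1)^{m+1}L(Ta,b)
\end{equation}
\cite[lemma 5.1]{BH17}. For $a\in H_{(\alpha)}$ and $b\in H_{(-\alpha)}$, \cite[theorem 4.3 (a)]{BH17} says
\begin{equation}\label{5.2}
S(a,b)=c(\alpha)\,L(Ga,e^{-N/2}Gb),
\end{equation}
with $c(1)=1$ and $c(\alpha)=\frac{i}{2\pi}e^{-\pi i\alpha}$ for $0<\alpha<1$. The proof of \eqref{5.2} uses only the $T$-invariance of $L$ and the reflection formula for $\Gamma$.

\begin{theorem}\label{t5.1}
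Let $H'$ and $H''$ be Steenbrink PMHS of the weights $m'$ and $m''$. Give $H=H'\otimes H''$ the monodromy $T'\otimes T''$, the Seifert form $L'\otimes L''$ and the filtration \eqref{1.1}. Then $H$ is a Steenbrink PMHS of weight $m=m'+m''+1$. The same holds for signed Steenbrink PMHS.
\end{theorem}

{\bf Proof:}
$L'\otimes L''$ satisfies \eqref{5.1}, so $S$ has the required symmetry. Decompose $H_\C$ into the blocks $H'_{(\beta)}\otimes H''_{(\gamma)}$ with $\beta,\gamma\in(0,1]$. Under $S$ and under $S_0:=S'\otimes S''$, a block pairs only with its complex conjugate. Let $F_0$ and $W^0$ be the tensor product filtrations. Polarized MHS are the same as nilpotent orbits \cite[3.13]{CKS86}, so they are stable under tensor products. Thus $(F_0,W^0,N,S_0)$ is a polarized MHS of weight $m_0=m'+\theta'+m''+\theta''$ on the sum of a block and its conjugate.

Fix a block. Let $\alpha\in(0,1]$ be congruent to $\beta+\gamma$ modulo $\Z$. Put $\kappa:=2-\lceil\beta+\gamma\rceil$, and let $\overline\kappa$ be the same number for the conjugate block. Put $B:=G^{-1}\circ(G'\otimes G'')$. By \eqref{1.1} and \eqref{5.2},
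\begin{equation}\label{5.3}
F^p=BF_0^{p-\kappa},\qquad S(Ba,Bb)=\rho\,S_0(a,b),\qquad\rho:=\frac{c(\alpha)}{c(\beta)c(\gamma)},
\end{equation}
on the block and for $a$ in the block. There are four cases.
\[
\begin{array}{l|c|c|c}
&\kappa&\overline\kappa&\rho\\ \hline
\beta=1\text{ or }\gamma=1&0&0&1\\
\beta+\gamma<1&1&0&-2\pi i\\
\beta+\gamma=1&1&1&4\pi^2\\
\beta+\gamma>1,\ \beta<1,\ \gamma<1&0&1&2\pi i
\end{array}
\]
In each of them
\begin{equation}\label{5.4}
m+\theta=m_0+\kappa+\overline\kappa,\qquad i^{\kappa-\overline\kappa}\rho>0 .
\end{equation}
So $W_l=W^0_{l-\kappa-\overline\kappa}$. From \eqref{5.3} and \eqref{5.4} we get $NF^p\subset F^{p-1}$ and $S(F^p,F^{m+\theta+1-p})=0$.

On each block $B$ is a polynomial in $N'$ and $N''$ with positive constant term. It therefore acts on $\Gr^W$ of the block as a positive scalar. Hence a vector $a$ there which has type $(p,q)$ for $F_0$ has type $(p+\kappa,q+\overline\kappa)$ for $F$, and $H$ is a MHS. If $a\neq0$ is primitive, then $i^{p+\kappa-q-\overline\kappa}S(a,N^l\overline a)$ is by \eqref{5.3} and \eqref{5.4} a positive multiple of $i^{p-q}S_0(a,N^l\overline a)>0$. In the signed case use $-N$ in the polarized MHS and in the last sentence.
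\hfill$\Box$

\section{Composite hypersurface singularities}\label{s6}

\noindent
We return to constant coefficients. For a nonconstant germ $f:(\C^{m+1},0)\to(\C,0)$, the MHS on the Milnor fiber is
\[
H^k(\Mil(f))=H^{k-m}i_0^*\psi_f\Q[m+1].
\]
For an isolated singularity it is Steenbrink's MHS. Represent $i_0^*$ by (F3), using the coordinates of $\C^{m+1}$. Then
\[
C(f):=(i_0^*\Psi_f\Q[m+1])[-m]
\]
is, for suitable $d$ and $n$, a bounded complex of Hodge $\Lambda$-modules on a point. The $\psi$-part of $H^kC(f)$ is $H^k(\Mil(f))$.

\begin{theorem}\label{t6.1}
Let $P:(\C^r,0)\to(\C,0)$ and $f_i:(\C^{m_i+1},0)\to(\C,0)$ be arbitrary nonconstant holomorphic germs, and $h=P(f_1,\dots,f_r)$.

(a) There are isomorphisms of MHS with monodromy
\[
H^k(\Mil(h))\cong H^{k-r+1}\bigl(A_P^\bullet\otimes_{\Lambda^{\otimes r}}(C(f_1)\otimes\dots\otimes C(f_r))\bigr).
\]

(b) Suppose that the $f_i$ have isolated singularities, with Steenbrink MHS $H_i=\widetilde H^{m_i}(\Mil(f_i))$. Put $m_I:=\sum_{i\in I}m_i$. Then there are isomorphisms of MHS with monodromy
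\begin{equation}\label{6.1}
H^k(\Mil(h))\cong\bigoplus_{I\subset\{1,\dots,r\}}H^{k-m_I}(\Mil(P),j_!\HH_I).
\end{equation}
In particular, the left hand side is determined by $P$, the $m_i$ and the MHS $H_i$ with their monodromies.

(c) If moreover $P$ is as in section \ref{s4}, then $\widetilde H^k(\Mil(h))$ is the sum of the $H(P,I)$ with $m_I+r-1=k$. Its Hodge filtration is given by theorem \ref{t4.2}.
\end{theorem}

{\bf Proof:}
(a) Apply $i_0^*$ to \eqref{1.2} with $M_i=\Q[m_i+1]$. The terms of $i_0^*$ are exact functors which commute with external products by (F2). So they commute with $A_P^\bullet\otimes_{\Lambda^{\otimes r}}$.

(b) Let $f$ be one of the $f_i$, and $H=H_i$. In $\Psi_f\Q[m+1]$ the map $\can$ is surjective, and its kernel $\Q_{f^{-1}(0)}[m]$ is a $\Lambda$-submodule. The quotient is $J(H)$, placed at $0$. This gives a distinguished triangle
\[
\mathbf 1\to C(f)\to J(H)[-m]\to\mathbf 1[1]
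\]
in the derived category of Hodge $\Lambda$-modules.

We show that it splits. Choose a line $\ell$ through $0$ on which $f$ vanishes to a finite order $a$. The morphism $\Q_{\C^{m+1}}\to\Q_\ell$ is represented by a finite diagram of mixed Hodge modules. Enlarge $d,n$ such that $\Psi_f$ maps the germs of all of them to $\Lambda$-modules. We obtain a morphism $C(f)\to C(f|_\ell)$. The target has $E_\psi=\Q^a$, permuted cyclically by $T_s$, and $E_\varphi=0$. Averaging maps it to $\mathbf 1$, and the composition $\mathbf 1\to C(f)\to\mathbf 1$ is the identity. Thus $C(f)\cong\mathbf 1\oplus J(H)[-m]$.

The terms of $A_P^\bullet$ are projective, so we may insert these splittings into (a). By the examples \ref{t2.5}, the summand which has the factor $J(H_i)$ exactly for $i\in I$ is $i_0^*\psi_P(j_!\HH_I[r])[-m_I]$. With \eqref{4.2} this gives \eqref{6.1}.

(c) This follows from (b) and section \ref{s4}.
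\hfill$\Box$

\begin{corollary}\label{t6.2}
Let $P$ be arbitrary and let the $f_i$ have isolated singularities. For each $k$, the numbers $\dim\Gr_F^p\Gr^W_lH^k(\Mil(h))_{(\alpha)}$ depend only on $P$, the $m_i$ and the spectral pairs of the $f_i$.
\end{corollary}

{\bf Proof:}
The functor $\Gr_F\Gr^W$ on MHS is exact and commutes with tensor products. By the proof of theorem \ref{t6.1} (b), the $H_i$ therefore enter only through the bigraded spaces $\Gr_F\Gr^WH_i$ with $T_s$ and $N$. On each eigenspace, $W$ is a shifted weight filtration of $N$. The Lefschetz decomposition shows that the spectral pairs determine these data up to isomorphism.
\hfill$\Box$

\begin{remarks}\label{t6.3}
(i) For $P=t_1+t_2$, theorem \ref{t6.1} (c) and example \ref{t4.3} (i) give formula \eqref{1.1}. Our isomorphisms are defined over $\Q$. We do not compare them with the integral isomorphism of the join construction, which is used in \cite{BH17}. For general $P$ we make no statement on lattices or pairings.

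(ii) For spectral pairs, that is, for the alternating sum over $k$, formulas in terms of $P$ and the spectral pairs of the $f_i$ are in \cite{NS95} for $r=2$ and in \cite{Te00} for nondegenerate $P$. Corollary \ref{t6.2} needs neither restriction and separates the degrees.

(iii) The complex $A_P^\bullet$ contains the MHS of $P$ itself, as the term $I=\emptyset$ in \eqref{6.1} shows. So a closed formula such as the one in theorem \ref{t4.2} requires that the periods of $P$ are known.
\end{remarks}

\end{document}
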